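# Convergence of the quantum Ising transition on hyperbolic lattices to the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse field Ising model is studied at zero temperature on hyperbolic lattices of regular $p$-sided polygons with coordination number $q\ge3$. We prove that its phase transition field lies below that of the Bethe lattice by an amount of exact order $p^{-1/2}(q-1)^{-p}$ as $p\to\infty$. Daniška and Gendiar inferred exponential convergence from a fit to variational data with $q=4$ and $p\le10$. Our result establishes the convergence for the exact model, determines its rate, and reveals a power-law prefactor. We also find the exact order of the critical correlations on the Bethe lattice, and prove that the susceptibility exponent equals one there and for all large $p$.

## 1. Introduction

Several numerical methods are available for the transverse field Ising model (TFIM) on negatively curved lattices. The Bethe lattice has been treated by the quantum cavity method [1] and by tree tensor networks [2–5], which indicate a mean-field transition with a finite correlation length. Hyperbolic lattices contain loops and have mostly been approached through corner transfer matrices, first for classical spins [6]. The two geometries agree on ever larger neighborhoods as the polygon size $p$ grows, and one would like to know how fast their transition points approach each other.

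Daniška and Gendiar [7] computed variational estimates of the transition field $h_t^{(p)}$ for $q=4$ and $p\le10$. They extrapolated them with the form $h_t^{(\infty)}+a_1e^{a_2p}$ and left the origin of this form open. Rapid convergence was observed again in [8]. Non-rigorous expansions around the Bethe approximation [9] attribute such shifts to the shortest loops. The closest rigorous results known to us concern classical models. For percolation on nonamenable graphs, Benjamini, Nachmias and Peres [10] bounded the shift by the inverse girth, and Nachmias and Peres [11] used non-backtracking walks to obtain mean-field exponents at large girth. For the Ising model, Watanabe [12] proved an inequality between a finite graph and its covers, which gives the direction of the shift but not its size. For the TFIM on $\mathbb Z^d$, sharpness of the transition [13] and the mean-field susceptibility in high dimensions [14] are known.

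In this work we prove that, for every $q\ge3$ and all sufficiently large $p$,
$$
c\,\varepsilon_p\le h_t^{(\infty)}-h_t^{(p)}\le C\,\varepsilon_p,\qquad \varepsilon_p=p^{-1/2}(q-1)^{-p},\tag{1}
$$
with positive constants depending only on $q$. The upper bound comes from projecting paths from the Bethe lattice. The lower bound rests on a random-current formula for a double cover of the lattice, which turns the shift into a count of loops around polygons. The prefactor requires the critical correlations of the Bethe lattice, and for their lower bound we adapt an argument of Duminil-Copin and Panis [15].

Section 2 introduces the lattices, the model and its representations. Section 3 contains the proofs, and Section 4 discusses the outcome.

## 2. The Model

Fix $q\ge3$ and put $b=q-1$. Let $X_p$ be the lattice in which $q$ regular $p$-gons meet at each site, and let $X_\infty$ be the Bethe lattice. The graph distance is $d$, and $o$ denotes a site, or that site at time zero. Throughout, $p$ exceeds a threshold depending on $q$. The positive constants $c,C$ depend only on $q$ and may change from line to line.

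In terms of Pauli operators, and with the normalization of [7], the Hamiltonian is
$$
\mathcal H=-J\sum_{\langle xy\rangle}S^z_xS^z_y-h\sum_xS^x_x ,\tag{2}
$$
where $J=1$ unless it is being varied. Let $G_p(x,y;t)$ be the thermodynamic limit, with open boundaries, of the ground-state correlation $\langle S^z_xe^{-|t|(\mathcal H-E_0)}S^z_y\rangle$. The longitudinal susceptibility and the transition field are
$$
\chi_p(h)=\sum_y\int_{\mathbb R}G_p(o,y;t)\,dt,\qquad h_t^{(p)}=\inf\{h:\chi_p(h)<\infty\}.\tag{3}
$$
We check below that the spontaneous magnetization appears at the same field. The lattice contains a chain, so $h_t^{(p)}\ge1$ [16], and (6) below gives $h_t^{(p)}\le q$. We keep $1\le h\le2q$.

**Walks.** Let $A_k(x,y)$ count the non-backtracking walks of length $k$ from $x$ to $y$. The dual of $X_p$ is simple and planar, so any $m$ polygons share at most $3m$ bonds and have at least $(p-6)m$ boundary bonds. In particular the girth is $p$.

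By Euler's formula, the edge isoperimetric constant $i$ is at least $q-2p/(p-2)$. The inequality $\|A_1\|\le\sqrt{q^2-i^2}$ [17] then gives $\|A_1\|\le2\sqrt b+O(1/p)$ on $\ell^2$. The recursion $A_{k+1}=A_1A_k-bA_{k-1}$, valid for $k\ge2$, yields
$$
\|A_k\|\le Cb^{0.51k}\tag{4}
$$
for large $p$, including $p=\infty$.

For $0<k\le5p$ we also have
$$
A_k(x,y)\le p^Cb^{(k-d(x,y))/2},\qquad A_k(x,x)\le p^Cb^{(k-p)/2}.\tag{5}
$$
To see this, add to a walk a fixed geodesic from $x$ to $y$ and the boundaries of all enclosed polygons. There are at most $10p/(p-6)$ such polygons. The resulting graph has bounded cycle rank and no leaves other than $x,y$, so its branch points and $x,y$ divide it into boundedly many arcs. The walk traverses whole arcs, each at most six times.

Each arc follows a polygon, follows the geodesic, or consists of cut edges off the geodesic. Given its length and starting point, an arc of the first two kinds has boundedly many choices. An arc of the third kind has $O(b^{\rm length})$ choices when first traversed, and it is traversed at least twice. These arcs therefore have total length at most $(k-d(x,y))/2$. For a closed walk the total is at most $(k-p)/2$, since the walk also contains a cycle. Summing over the lengths proves (5).

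Two refinements will be needed. A closed walk with $k<2(p-6)$ encloses just one polygon and consists of that polygon and a stem, so in this range the factor $p^C$ in the second bound can be replaced by $C$. Also, two sites are joined by at most two walks of length at most $0.6p$, because three would enclose two polygons with at most $1.8p$ bonds.

**Loops.** The Suzuki–Trotter mapping with step $\delta$ turns (2) into a classical ferromagnet in space-time, with couplings $K_e$. Put $\theta_e=\tanh K_e$. A time-like edge of length $l$ has $\theta_e=e^{-2hl}$. Each bond carries one *rung* per step, with $\theta_e=J\delta$. We stagger the rungs of different bonds, symmetrically about $t=0$, so that all degrees are at most three. The staggering does not affect the limit and may be dropped when loops are not used.

A *domain* $\Omega$ is a bounded subgraph, and a *box* is a ball times a time interval. Identities are derived in a domain at $\delta>0$. We then let $\delta\to0$, and only afterwards enlarge the domain. In a fixed box the two-point functions converge uniformly. Upper bounds on their limits thus hold, with doubled constants, in all its subdomains at small $\delta$.

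By the Griffiths inequalities, $G_\Omega$ increases with $\Omega$, decreases with $h$, and satisfies $G(u,w)\ge G(u,v)G(v,w)$. Hence moving an argument of $G_p$ by a space-time distance $r$ changes it by a factor at most $e^{Cr}$. For bounded $r$ we use this without comment.

Let $Z(\Omega)$ be the sum over families of disjoint loops, each with weight $w(\ell)=\prod_{e\in\ell}\theta_e$. The high-temperature expansion gives a sum over simple paths,
$$
G_\Omega(u,v)=\sum_{\gamma:u\to v}\rho_\Omega(\gamma),\qquad \rho_\Omega(\gamma)=w(\gamma)\frac{Z(\Omega\setminus\gamma)}{Z(\Omega)}\le w(\gamma).\tag{6}
$$
For a loop $\ell$, the same weight $\rho_\Omega(\ell)$ is the probability that $\ell$ is present. For an edge $e$ with endpoints $e_\pm$,
$$
Z(\Omega)/Z(\Omega\setminus e)=1+\theta_eG_{\Omega\setminus e}(e_-,e_+).\tag{7}
$$
It follows that $\rho_\Omega(\gamma)$ decreases as $\Omega\supset\gamma$ grows.

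The identity $\rho_\Omega(\gamma_1e\gamma_2)=\rho_\Omega(\gamma_1)\theta_e\rho_{\Omega\setminus\gamma_1}(\gamma_2)$ gives the *cutting rule*. The total weight of paths or loops that visit a few prescribed points or edges in order is at most a constant times the product of the intervening two-point functions, with a factor $\theta_e$ for each edge. The same identity gives the Simon–Lieb inequality [18]: for $a\in S\subset\Omega$,
$$
G_\Omega(a,a')\le G_S(a,a')+\sum_{u\in S,\,v\notin S}G_S(a,u)\,\theta_{uv}\,G_\Omega(v,a').\tag{8}
$$

Put $\varphi_a(S)=\sum_{u\in S,v\notin S}G_S(a,u)\theta_{uv}$. If $\varphi_o(S)<1$, iteration of (8) gives $\chi_p\le\mathrm{vol}(S)/(1-\varphi_o(S))$. Conversely, if $\chi_p<\infty$, some box has $\varphi_o<1$. This condition is open in $h$, so $\chi_p$ diverges as $h\downarrow h_t^{(p)}$. For $h>h_t^{(\infty)}$, the iteration also makes the spatial tails of $\sum_yG(x,y;t)$ uniformly small on all graphs of degree at most $q$ and sufficiently large girth.

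For an edge set $E$, write $\int_Ef=\sum_{e\in E}\theta_ef(e)$. In the limit, rungs carry Lebesgue measure and individual time-like edges carry unit mass. Removing a union $I$ of time segments has the same effect on $Z$ as removing the set $\partial I$, which consists of the incident rungs and the time-like edges at the ends of the segments.

Let $\Delta_Ef(\Omega)=f(\Omega)-f(\Omega\setminus E)$. Since $Z$ is affine in each $\theta_e$, the difference $\Delta_e\Delta_f\ln Z$ lies between $0$ and $\theta_e\theta_f\langle\sigma_{e_-}\sigma_{e_+};\sigma_{f_-}\sigma_{f_+}\rangle_{\Omega\setminus\{e,f\}}$. Telescoping and applying the Lebowitz inequality, we get for disjoint $E,F$
$$
0\le\Delta_E\Delta_F\ln Z\le\int_E\int_F\big[G_\Omega(e_-,f_-)G_\Omega(e_+,f_+)+G_\Omega(e_-,f_+)G_\Omega(e_+,f_-)\big].\tag{9}
$$

**Currents.** We use random currents and the switching lemma [19]. Let $\mathbf P^{uv}$ be the law of a current with sources $u,v$. Let $\mathbf P^{uv,\emptyset}$ be the joint law of such a current $n_1$ and an independent sourceless current $n_2$. The odd edges of a current form the path and loops of (6). Given a cluster $\mathcal C$ of $n_1+n_2$ containing the sources, the currents outside it are independent and sourceless in $\Omega\setminus\mathcal C$.

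Fix $a,a'$, let $\mathcal C$ be the cluster of $a'$, and put $\Pi(u,v)=G(v,a')\mathbf E^{va',\emptyset}[G_{\Omega\setminus\mathcal C}(a,u)]$. Switching gives $\Pi(u,v)+\Pi(v,u)=\partial G(a,a')/\partial K_{uv}$, and also
$$
G(w',a')\,\mathbf E^{w'a',\emptyset}\big[G_{\Omega\setminus\mathcal C}(a,u)1_{v\in\mathcal C}\big]\le\Pi(u,v)\,G(v,w').\tag{10}
$$
For (10), switch the sources $v,w'$ to the second current, condition on the cluster of $a$, and remove these sources by the Griffiths inequality. Now apply (8) to $G(a,w)$ with $S=\Omega\setminus\mathcal C$ and average as in (10). This gives the Aizenman–Graham inequality [20] in the form
$$
G(a,w)G(w',a')\le\Pi(w,w')+G(a,a')G(a,w)G(a,w')+\sum_{u,v}\theta_{uv}\Pi(u,v)G(v,w)G(v,w').\tag{11}
$$
The middle term comes from the event $a\in\mathcal C$. As $\delta\to0$, the operator $\sum_e\theta_e\partial/\partial K_e$ becomes $\mathcal D=J\partial_J-2h\partial_h$.

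Inequality (10) also identifies the onset of magnetization, by the argument of [21]. Let $a=o$, let $w'=a'$ be the wired boundary of a box, and let $m=G(o,a')$ be the magnetization. Then $\mathcal Dm\ge(1-m^2)\inf_S\varphi_o(S)$. If $\chi_p=\infty$, the infimum is at least $1/2$ for small $\delta$, since otherwise $\chi_p$ would be at most twice the volume of the box. Integration gives a positive spontaneous magnetization for $h<h_t^{(p)}$. It vanishes for $h>h_t^{(p)}$ by (8).

**Coverings.** For a finite cover $\tilde\Omega$ of $\Omega$ and a lift $\tilde u$ of $u$, Watanabe's inequality [12, Theorem 6.7] states that
$$
G_\Omega(u,v)\le\sum_{\tilde v\ \text{over}\ v}G_{\tilde\Omega}(\tilde u,\tilde v).\tag{12}
$$
We need only double covers, for which we include a proof with arbitrary ferromagnetic couplings. A double cover is described by signs $\tau_e$, equal to $-1$ where the sheets are exchanged. Let $V$ be the set on which the spins of the two sheets agree. Its weight is $Y_VY^\tau_{V^c}$, where $Y$ and $Y^\tau$ are spin partition functions with couplings $2K_e$ and $2\tau_eK_e$. The right side of (12) is twice the mean of $1_{u,v\in V}\langle\sigma_u\sigma_v\rangle_V$, which increases with $V$. The weight $Y_VY_{V^c}$, belonging to $\tau\equiv1$, is log-supermodular by the Griffiths inequality. The ratio $Y^\tau_{V^c}/Y_{V^c}$ is the random-cluster probability that $V^c$ has no open cycle of sign $-1$, so it increases with $V$. The FKG inequality gives (12).

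Iterated double covers of a finite spatial graph reach arbitrarily large girth. By the uniform tail bound above, (12) therefore extends to the universal cover whenever $h>h_t^{(\infty)}$.

## 3. Analytical results

**Theorem.** *For each $q\ge3$ there are $p_0,c,C$ with the following properties.*

1. *The bounds (1) hold for $p_0\le p<\infty$.*
2. *On the Bethe lattice at $h=h_t^{(\infty)}$, sites at distance $n\ge1$ satisfy $c\varepsilon_n\le\langle S^z_xS^z_y\rangle\le C\varepsilon_n$.*
3. *For $p_0\le p\le\infty$ and $h_t^{(p)}<h\le2q$, one has $c\le(h-h_t^{(p)})\chi_p(h)\le C$.*

### 3.1. Bethe lattice

Let $h>h_t^{(\infty)}$. Write $g_n(t)$ for $G_\infty$ at distance $n$, write $\hat g_n(\omega)$ for its Fourier transform, and put $s(t)=\sum_yG_\infty(o,y;t)$.

**Upper bound on the correlations.** Consider an infinite geodesic with its side branches cut at depth $r$, during the times $[0,\beta]$. Integrating out the branches leaves a chain of spin trajectories coupled by the positive definite kernel $\exp\int\sigma\sigma'dt$. Its normalized transfer operator $Q$ is a reversible Markov operator with $0\le Q\le1$. Apply the spectral theorem to the vector $\beta^{-1/2}\int e^{i\omega t}\sigma(t)dt$ and let $r,\beta\to\infty$. This gives $\hat g_n(\omega)=\int\lambda^n\nu_\omega(d\lambda)$ with $\nu_\omega\ge0$. Since $\chi_\infty<\infty$, the support lies in $[0,1/b]$. Thus $b^n\hat g_n(\omega)$ is nonnegative and nonincreasing in $n$, and so is $b^ng_n(0)$.

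The tree has a reflection through each bond. Gaussian domination [22] on that single bond gives $\langle(\int f(t)[\sigma_x(t)-\sigma_y(t)]dt)^2\rangle\le\int f^2$, hence $2[\hat g_0(0)-\hat g_1(0)]\le1$. As $\hat g_1(0)\le\hat g_0(0)/2$, we obtain $\hat g_0(0)\le1$.

By the uniform tail bound, $s(t)$ is the limit of the total-spin autocorrelation per site on finite $q$-regular graphs of growing girth. It is therefore convex and nonincreasing for $t\ge0$. The double commutator sum rule gives $|s'|\le2h$. Consequently
$$(n+1)b^n\hat g_n(\omega)\le\hat s(\omega)\le8h/\omega^2 .$$
Put $\alpha_n=b^n\hat g_n(0)$, so that $\alpha_n\le\min\{1,\chi_\infty/(n+1)\}$. Integrating the smaller of the two bounds on $\hat g_n(\omega)$ gives
$$
\int g_n\,dt\le b^{-n},\qquad g_n(t)\le g_n(0)\le Cb^{-n}\sqrt{\frac{\alpha_n}{n+1}}\le\frac{Cb^{-n}}{\sqrt{n+1}}.\tag{13}
$$
These bounds extend to $h_t^{(\infty)}$ by monotone convergence.

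**Susceptibility.** We use (8) as an operator inequality, in the spirit of [23]. Take $S$ to be the box of radius $r$ and duration $2\beta$ centered at $a$. On $X_p$ with $2r+3<p\le\infty$, the last term of (8) is the action of $\sum_{n\le r+1}A_n\otimes\mu_n$ on $G(\cdot,a')$. Here $\mu_n$ is a convolution in time that does not depend on $p$.

At $h_t^{(\infty)}$, equations (4) and (13) bound the $L^2$ norm of this operator by
$$Cb^{-0.49r}+2\sum_{n\le r}\|A_n\|g_n(\beta).$$
Choose $r$ and then $\beta$ so that this is below $1/4$. By continuity and monotonicity in $h$, the norm stays below $1/3$ for $h\ge h_t^{(\infty)}-\eta$, with $\eta>0$ independent of $p$. It stays below $1/2$ after conjugation by $e^{c\min(|t|,T)}$ with small $c$. For $h>h_t^{(p)}$ we know that $G_p\in L^2$, so we may absorb the last term of (8) and let $T\to\infty$. This gives
$$
\sum_yG_p(o,y;t)^2\le Ce^{-c|t|}\qquad\text{for }h>h_-:=\max\{h_t^{(p)},h_t^{(\infty)}-\eta\}.\tag{14}
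$$

Sum (11) over $a'$ and over the rungs $ww'$. With (14) this gives $\chi_p^2\le C(\chi_p+\mathcal D\chi_p)$. The Lebowitz inequality gives $\partial_J\chi_p\le q\chi_p^2$. Both are integrated in a bounded domain before the limit is taken. The scaling $\chi_p(J,h)=\chi_p(1,h/J)/J$ implies $\chi_p+\mathcal D\chi_p=-3h\chi_p'$ and $\partial_J\chi_p=-\chi_p-h\chi_p'$. Since $\chi_p\ge1/h$, we conclude that
$$
c(h'-h)\le\frac1{\chi_p(h')}-\frac1{\chi_p(h)}\le C(h'-h)\qquad(h_-<h<h'\le2q).\tag{15}
$$
This proves part 3 for $p=\infty$.

**Lower bound on the correlations.** We first show that $s(0)\ge c\sqrt{\chi_\infty}$, using the random set of [15] in the time direction. Let $v^*$ be the reflection of $v$ in the slice $t=0$. In a symmetric domain, fold a single current onto $t\ge0$. Let $\mathcal S$ be the set of points that the folded current does not join to the slice. Switching for reflected currents [15, 24] states that
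$$
\mathbf P^\emptyset(v\notin\mathcal S)=G(v,v^*),\qquad G(a,u)\,\mathbf P^{au}(a\notin\mathcal S)=G(a,u^*).\tag{16}
$$

Let $t_v$ be the time of $v$, and let $\zeta(v)$ be the distance along its time line to the nearest point joined to the slice. If $\zeta(v)<t_v/2$, the segment $[t_v/2,3t_v/2]$ is joined to the slice through one of its ends or through a rung. Removing one unit of current from that rung costs a factor $dt$ and creates two sources. Thus (14) and (16) give $\mathbf E^\emptyset e^{-2h\zeta(v)}\le Ce^{-ct_v}$ in every symmetric domain. Conditioning on the folded cluster of $a$, we deduce
$$
\mathbf E^\emptyset\big[G_{\mathcal S}(a,u)e^{-2h\zeta(v)}\big]=G(a,u)\mathbf E^{au}\big[1_{a\in\mathcal S}\,e^{-2h\zeta(v)}\big]\le C[G(a,u)-G(a,u^*)]e^{-ct_v}.
$$

Cut each path that leaves $\mathcal S$ at its last rung. This gives
$$
\varphi_a(\mathcal S)\le2e^{-2h\zeta(a)}+2\int_{\text{oriented rungs }uv}G_{\mathcal S}(a,u)e^{-2h\zeta(v)},
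$$
where we set $\varphi_a=1$ if $a\notin\mathcal S$. Apply (8) with $S=\mathcal S$, sum over the points $a'$ at time $-t\le0$, and average over $\mathcal S$. Since $s$ is nonincreasing, we get $s(t_a+t)\le\kappa\,s(t)$ with
$$
\kappa=Ce^{-ct_a}+C\int_0^\infty[s(t_a-t')-s(t_a+t')]e^{-ct'}dt'\le Ce^{-ct_a}+\frac{C\chi_\infty}{t_a^2}.
$$
The last step uses $|s'|\le2h$ and $|s'(t)|\le\chi_\infty/t^2$, the latter by convexity. Taking $t_a$ to be a large multiple of $\sqrt{\chi_\infty}$ makes $\kappa\le1/2$. Then $\chi_\infty\le4t_as(0)$, which is the claim.

Thus $\sum_nb^ng_n(0)\ge c\sqrt{\chi_\infty}$. Inequality (8) across a bond gives $\alpha_{2n+1}\le b\alpha_n^2$, so $\alpha_n\le C\chi_\infty^2/n^2$. By (13), when $\chi_\infty\ge M$, the terms with $n\le\chi_\infty/M$ or $n\ge M\chi_\infty$ contribute at most $C\sqrt{\chi_\infty/M}$. Fix $M$ large. Monotonicity in $n$ gives $b^ng_n(0)\ge c/\sqrt{\chi_\infty}$ for $n\le\chi_\infty/M$. Choose $h$ with $\chi_\infty=Mn$, and use (15) and monotonicity in $h$ to obtain
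$$
g_n(0)\ge c\,\varepsilon_n\qquad\text{for }h\le h_t^{(\infty)}+c/n.\tag{17}
$$
Together with (13), this proves part 2.

### 3.2. Hyperbolic lattices

From now on $p<\infty$, $\varepsilon=\varepsilon_p$ and $h>h_t^{(\infty)}$. Summing $G_\infty$ over the lifts of a site gives
$$\bar G(x,y;t)=\sum_kA_k(x,y)g_k(t).$$
By (12), $\bar G$ bounds $G_p$ and also the sum over lifts in any double cover of $X_p$. Its total mass is $\chi_\infty$. Like $G_\infty$, it changes by a factor at most $e^{Cr}$ under a displacement $r$.

Equations (13) and (14) imply $g_k(t)\le Cb^{-0.9k}e^{-c|t|}$. With (4) we get
$$
\sum_ye^{c\,d(o,y)}\bar G(o,y;t)^2\le Ce^{-c|t|},\tag{18}
$$
$$
\sum_{d(o,y)\le n}\int\bar G(o,y;t)\,dt\le\sum_k\min\{2,Cb^{n/2-0.49k}\}\le C(n+1).\tag{19}
$$
Splitting the closed walks at the lengths $2(p-6)$ and $5p$ gives
$$
\sum_{k\ge1}A_k(o,o)g_k(0)\le C\varepsilon+p^Cb^{-3p/2}+Cb^{-2.45p}\le C\varepsilon.\tag{20}
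$$

Fix a spanning tree of geodesics from $o$. Call the remaining bonds *chords*, and let $W$ be the set of their endpoints. A chord with an endpoint at distance $n$ determines a closed non-backtracking walk from $o$ of length $2n$, $2n+1$ or $2n+2$. The number of such chords is therefore zero for $n<p/2-1$, at most $Cb^{n-p/2}$ for $n\le0.55p$, and at most $p^Cb^{n-p/2}$ for $n\le2p$.

Put $\Gamma=\sum_kb^{-k}A_k$ and $\Gamma'=\sum_k(k+1)b^{-k}A_k$. Then $\int\bar G(x,y;t)^2dt\le C\Gamma(x,y)^2$. Summation on the tree shows that the matrix product satisfies $\Gamma\Gamma\le C\Gamma'$ entrywise. By (4) and (5), $\Gamma'(o,y)\le p^Cb^{-d(o,y)}$ up to distance $2p$. Using (4) beyond that distance, we find
$$
\sum_{y\in W,\ d(o,y)\ge0.55p}\Gamma'(o,y)^2\le p^Cb^{-1.05p}\le\varepsilon e^{-cp}.\tag{21}
$$

Next let $y\in W$ lie at distance $n\le0.55p$. At most two walks from $o$ to $y$ have length at most $0.6p$, and the longer ones contribute at most $p^Cb^{-n-0.025p}$ to $\Gamma(o,y)$. Hence (13) gives $\int\bar G(o,y;t)^2dt\le Cp^{-1/2}b^{-2n}$. Summing over $n$ and adding (21),
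$$
\sum_{y\in W}\int\bar G(o,y;t)^2dt\le C\varepsilon.\tag{22}
$$

Call a space-time loop *winding* if its projection is not contractible in the graph $X_p$. Such a loop crosses a chord, whichever site is chosen as $o$. The cutting rule and (22) give, for every edge $e$ of every domain,
$$
\sum_{\ell\ni e,\ \ell\text{ winding}}\rho_\Omega(\ell)\le C\varepsilon\,\theta_e.\tag{23}
$$

### 3.3. Upper bound on the shift

Write $\rho_p$ and $\rho_\infty$ for the infinite-volume path weights. Then $\chi_\infty$ is the total weight of the paths $\gamma$ from $o$, with the endpoint integrated over space-time. No weight escapes to infinity in this limit, by the cutting rule and $\chi_\infty<\infty$. Let $\pi$ be the projection from $X_\infty$ to $X_p$.

If $\pi\gamma$ is not simple, an end of one time segment of $\gamma$ has the same projection as another point of $\gamma$. By the cutting rule and (20), these paths have total weight at most $C\varepsilon\chi_\infty^2$.

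If $\pi\gamma$ is simple, remove the edges $e_1,e_2,\dots$ of $\partial\gamma$ one at a time, and remove their projections in the same order. At each stage, the preimage of the depleted domain over $X_p$ is contained in the depleted domain over $X_\infty$. By (12) and (20), the two-point function in (7) for $\pi e_i$ exceeds that for $e_i$ by at most $C\varepsilon$. A repeated projection contributes a factor one. Therefore
$$
\rho_p(\pi\gamma)\ge\rho_\infty(\gamma)\exp\Big(-C\varepsilon\int_{\partial\gamma}1\Big).
$$
Distinct paths from $o$ have distinct projections. The cutting rule bounds the total of $\rho_\infty(\gamma)\int_{\partial\gamma}1$ by $C\chi_\infty^2$. Altogether,
$$
\chi_\infty\ge\chi_p\ge\chi_\infty-C_1\varepsilon\chi_\infty^2.\tag{24}
$$

Choose $h'>h_t^{(\infty)}$ with $\chi_\infty(h')=1/(2C_1\varepsilon)$. Then $1/\chi_p(h')\le4C_1\varepsilon$, and (15) forces $h'-h_-\le C\varepsilon$. For large $p$ this is less than $\eta$, so $h_-=h_t^{(p)}$. The upper bound in (1) follows, and (15) now proves part 3 of the theorem.

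### 3.4. Lower bound on the shift

Choose signs $\tau$ on the bonds of $X_p$ with product $-1$ around every polygon. This is possible because the polygon boundaries are linearly independent modulo 2. Rungs inherit these signs, and time-like edges have sign $+1$. Let $\tilde\Omega$ be the resulting double cover of $\Omega$. Call a loop *twisted* if its sign is $-1$; a twisted loop is winding. Define
$$
D(\Omega)=\frac{Z(\tilde\Omega)}{Z(\Omega)^2},\qquad L(\Omega)=\sum_{\ell\text{ twisted}}\rho_\Omega(\ell),\qquad R=-\ln D-2L.
$$

**A formula for the double cover.** Call a cluster of $n_1+n_2$ *even* if it carries an even total current on the edges with $\tau=-1$. Let $\mathcal C$ be the cluster of $o$. We claim that
$$
D(\Omega)=\mathbf P^{\emptyset,\emptyset}(\text{all clusters are even}),\qquad\sum_{\tilde a}G_{\tilde\Omega}(\tilde o,\tilde a)=G_\Omega(o,a)\,\mathbf E^{oa,\emptyset}\Big[\frac{D(\Omega\setminus\mathcal C)}{D(\Omega)}\Big].\tag{25}
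$$

Project a current on $\tilde\Omega$ to a current $n$ on $\Omega$, viewed as a multigraph. The currents over $n$ have total weight $\prod_eK_e^{n_e}/n_e!$ times the number of ways to choose a lift of each multigraph edge with the prescribed sources. It suffices to impose the source conditions on the first sheet. They form an affine system modulo 2 whose linear part is the incidence matrix of $n$. Whenever the system is solvable, it thus has as many solutions as for $\tau\equiv1$, where the solutions are the splittings of $n$ into $n_1$ and $n_2$.

On a cluster without sources, the system is solvable exactly when the cluster is even. On the cluster containing $o$ and $a$, it is solvable for exactly one lift $\tilde a$. Conditioning on $\mathcal C$ now gives (25). The factors $\cosh K_e$ that distinguish current sums from loop sums cancel in $D$.

A cluster is even exactly when it contains an even number of twisted loops of $n_1$ and $n_2$. Let $N$ be the total number of these loops under $\mathbf P^{\emptyset,\emptyset}$. Then
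$$\mathbf P(N=0)\le D\le1-\mathbf P(N=1),\qquad \mathbf EN=2L .$$
Put $L^*=\max_{\Omega'\subset\Omega}L(\Omega')$. Conditioning on one loop gives $\mathbf EN(N-1)\le4(L^*)^2$. Therefore
$$
1-D\le2L,\qquad\text{and}\qquad|R|\le C(L^*)^2\ \text{ if }L^*\le\tfrac14.\tag{26}
$$

**The remainder.** We show that, for every domain $\Omega$ and every time segment $I$ of length at most one,
$$
|R(\Omega)-R(\Omega\setminus I)|\le\varepsilon e^{-cp}.\tag{27}
$$
Take $o\in I$ and $E=\partial I$. Let $F$ consist of all time-like edges at the times $\pm p^2$ and all rungs on chords whose two endpoints lie at distance at least $0.55p$. We decompose
$$\Delta_ER(\Omega)=\Delta_ER(\Omega\setminus F)+\Delta_E\Delta_FR(\Omega).$$

Since $R$ is additive over components, only the slab $|t|<p^2$ contributes to the first term. A twisted loop there uses one of the at most $Cb^{0.05p}$ remaining chords. By (23), $L^*\le Cp^2b^{0.05p}\varepsilon$ in the slab, and (26) bounds the first term by $\varepsilon e^{-cp}$.

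For the second term, put $f_E(v)=\int_E\bar G(v,\cdot)^2$, and similarly for other edge sets. Apply (9) to $\Omega$ and $\tilde\Omega$, and then (18) and (21). This gives
$$|\Delta_E\Delta_F\ln D|\le Cf_F(o)\le\varepsilon e^{-cp}.$$

It remains to bound $\Delta_E\Delta_FL$. Set $\rho=0$ for loops outside the domain. For every loop and every domain $\Omega'$,
$$
|\Delta_E\rho_{\Omega'}(\ell)|\le C\big[\rho_{\Omega'}(\ell)+\rho_{\Omega'\setminus E}(\ell)\big]\int_{\partial\ell}f_E,\tag{28}
$$
and the same holds with $F$ in place of $E$. Here $\partial\ell$, $E$ and $F$ are taken in the full space-time. If $E$ is disjoint from $\ell\cup\partial\ell$, then (28) follows from (9). Otherwise the integral is at least $c$ and the bound is trivial.

Let $B$ be the space-time ball of radius $\xi p$ about $o$, with $\xi>0$ to be chosen. For loops that avoid $B$, use (28) with $E$. By (23) and (18), they contribute at most $C\varepsilon e^{-c\xi p}$. For a loop that meets $B$, the set $\partial\ell$ has mass at least $c$ in the ball $B'$ of radius $\xi p+1$. Use (28) with $F$, and cut the loop at two points. These loops contribute at most
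$$
C\int_{B'}dv\int dv'\,\bar G(v,v')^2f_F(v')\le Ce^{C\xi p}\int dv'\,\bar G(o,v')^2f_F(v')\le Ce^{C\xi p}\varepsilon e^{-cp},
$$
where $dv$ includes the sum over sites. In the last step, the chords are handled by $\sum_x\Gamma(o,x)^2\Gamma(x,y)^2\le C\Gamma'(o,y)^2$ and (21). The time-like edges contribute $Ce^{-cp^2}$ by (18). A small fixed $\xi$ proves (27).

**Loops around a polygon.** A loop *encircles* a polygon $P$ if the bonds it crosses an odd number of times are exactly those of $P$. Such a loop is twisted and encircles no other polygon. Assume $h\le h_t^{(\infty)}+c/p$. We show that every space-time point $v$ over a site of $P$ satisfies
$$
\sum_{\ell\ni v,\ \ell\text{ encircles }P}\rho_\Omega(\ell)\ge c\varepsilon,\tag{29}
$$
provided $\Omega$ contains a neighborhood of $v$ whose size depends only on $p$.

Put $r=\lfloor p/5\rfloor$ and $\beta=p^2$. Let $U$ be the $r$-neighborhood of $P$ during the times $[0,\beta]$. Since the girth is $p$, this neighborhood is a ring of $p$ sites with trees attached. Its double cover is the analogous ring of $2p$ sites. With the operator $Q$ of Section 3.1,
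$$
D(U)=\frac{\operatorname{Tr}Q^{2p}}{(\operatorname{Tr}Q^p)^2}\le\frac1{\operatorname{Tr}Q^p}.
$$
The map $f\mapsto\int f\sigma\,dt$ on $L^2[0,\beta]$ has squared norm at most $\hat g_0(0)\le1$, and its range is orthogonal to the constants. Hence
$$\operatorname{Tr}Q^p\ge1+\int_0^\beta\langle\sigma_0(t)\sigma_p(t)\rangle\,dt,$$
with the expectation taken in the infinite chain. For $t\in[\beta/3,2\beta/3]$, equations (8), (13) and (14) show that the integrand is at least $g_p(0)-Cpb^{-p-r}-Ce^{-c\beta}$. By (17) this is at least $c\varepsilon$. Then (26) gives $L(U)\ge c\beta\varepsilon$.

We now restore the set $E'$ of edges leaving $U$. As in (28), inequality (9) gives $\rho_p(\ell)\ge\rho_U(\ell)(1-C\int_{\partial\ell}f_{E'})$. At depth $j$ in an attached tree and at time $t$, (18) gives
$$f_{E'}\le Ce^{-c(r-j)}+Ce^{-c\min(t,\beta-t)}.$$
A twisted loop of $U$ through such a point must cross the opposite bond of $P$. By the cutting rule, (12) and (13), these loops have density at most $Cb^{-p-2j}$ there. There are at most $Cpb^j$ sites at depth $j$, so the total loss of weight is at most
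$$
Cpb^{-p}\sum_{j\le r}b^{-j}\big(\beta e^{-c(r-j)}+1\big)=o(\beta\varepsilon).
$$

Thus the twisted loops of $U$ have total $\rho_p$-weight at least $c\beta\varepsilon$. All of them encircle $P$ and visit each site $x$ of $P$. A loop with a segment shorter than $l_0\le1$ at $x$ contains two rungs within time $l_0$, joined also by a path through a chord. By (22), such loops have total weight at most $Cl_0\beta\varepsilon$. For a small fixed $l_0$, loops of total weight $c\beta\varepsilon$ therefore spend at least a time $l_0$ at $x$. Averaging over $[0,\beta]$ gives a time at which the loops through $x$ have weight at least $c\varepsilon$. Time translation and $\rho_\Omega\ge\rho_p$ prove (29).

**Comparison of the susceptibilities.** Apply Jensen's inequality to (25):
$$
\ln\frac{\bar G(o,a)}{G_\Omega(o,a)}\ge2\,\mathbf E^{oa,\emptyset}[L(\Omega)-L(\Omega\setminus\mathcal C)]+\mathbf E^{oa,\emptyset}[R(\Omega)-R(\Omega\setminus\mathcal C)].\tag{30}
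$$

The first expectation is exactly the mean number of twisted loops of $n_2$ inside $\mathcal C$. The path $\gamma$ of $n_1$ lies in $\mathcal C$ and crosses at least $d(o,a)$ distinct bonds. By planarity of the dual lattice, it touches at least $d(o,a)/3$ polygons. Choose a point of $\gamma$ on each of them. A loop of $n_2$ through such a point belongs to $\mathcal C$, and $n_2$ is independent of $\gamma$. As $\Omega$ grows, the probability that $\gamma$ comes near its boundary tends to zero. By (29), the first expectation is at least $c\varepsilon\,d(o,a)$ in the limit.

For the second expectation, divide $\mathcal C$ into time segments of length at most one and apply (27) to each in turn. The number of pieces is at most the total length of $\mathcal C$, plus the number of its occupied rungs, plus one. Switching gives $G(o,a)\mathbf P^{oa,\emptyset}(v\in\mathcal C)=G(o,v)G(v,a)$. For a rung $uv$, remove one unit of current and switch again. This bounds $G(o,a)$ times the probability that the rung is occupied and lies in $\mathcal C$ by $C[G(o,u)G(v,a)+G(o,v)G(u,a)]dt$. In the limit, (30) becomes
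$$
\ln\frac{\bar G(o,a)}{G_p(o,a)}\ge c\varepsilon\,d(o,a)-C\varepsilon e^{-cp}\,\frac{\int G_p(o,v)G_p(v,a)\,dv}{G_p(o,a)}.
$$

Average over $a$ with the probability density $G_p(o,a)/\chi_p$. By Jensen's inequality, the left side averages to at most $\ln(\chi_\infty/\chi_p)$. By (19), the mean of $d(o,a)$ is at least $c\chi_p-1$. The last fraction has mean $\chi_p$. For large $p$ we obtain
$$
\chi_\infty\ge\tfrac12\,\chi_p\,e^{c\varepsilon\chi_p}.\tag{31}
$$

Finally, choose $h$ with $\chi_\infty(h)=M/\varepsilon$, where $M\ge3$. Part 3 gives $h-h_t^{(\infty)}\le C\varepsilon/M$, so the assumption made for (29) holds. Inequality (31) gives $\varepsilon\chi_p\le C\ln M$, and part 3 then gives $h-h_t^{(p)}\ge c\varepsilon/\ln M$. Subtracting,
$$
h_t^{(\infty)}-h_t^{(p)}\ge\Big(\frac c{\ln M}-\frac CM\Big)\varepsilon.
$$
A large fixed $M$ yields the lower bound in (1) and completes the proof. ∎

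## 4. Conclusions

We have shown that the transition field of the TFIM on hyperbolic lattices approaches the Bethe value from below, at a distance of exact order $p^{-1/2}(q-1)^{-p}$. The shift has the size of the critical correlation between two spins of the Bethe lattice separated by the perimeter of one polygon. The factor $(q-1)^{-p}$ is the critical weight of a path around the polygon. The factor $p^{-1/2}$ reflects the requirement that this path also close in imaginary time.

For $q=4$, the theorem fixes the asymptotic exponent in the extrapolation of [7] at $a_2=-\ln3$. It also shows that no pure exponential is asymptotically correct for the exact model. The successive increments of the fields tabulated in [7] for $5\le p\le10$ have the ratios $3.82$, $3.55$, $3.42$ and $3.11$. These are compatible with the rate $3^{-p}$, although variational data at small $p$ cannot test the prefactor.

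We have not evaluated $p_0$ or the constants in (1), and we have not shown that $(h_t^{(\infty)}-h_t^{(p)})/\varepsilon_p$ has a limit. The proof relies on Ising correlation inequalities and does not cover the XY and Heisenberg energies also studied in [7].
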